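\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\uA}{\underline A}
\newcommand{\ax}{\langle\underline X\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\begin{document}
\title[Matrix size and decidability]{Matrix size and decidability in the\\ truncated tracial moment problem}
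\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgdorf and Klep proved that a truncated tracial sequence is represented by traces of matrices if and only if it has a flat positive semidefinite extension of some order. We show that this order can be bounded in terms of the number $n$ of variables and the degree $d$ if and only if $n=1$, or $d\le3$, or $n=2$ and $d\le5$. These are also exactly the cases in which the representable sequences form a semialgebraic set, and in them $2\times2$ matrices always suffice. For all but four of the other pairs $(n,d)$, no algorithm over the real numbers decides representability. For all but finitely many of them, the problem for rational sequences is equivalent to the halting problem. We end with the dual classification for trace-positive polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The classical truncated moment problem asks whether finitely many given numbers are the moments of a positive measure on $\R^n$. By the work of Curto and Fialkow \cite{CF}, this is so precisely when the data extend to a flat positive semidefinite moment matrix. The criterion is effective. Richter's theorem \cite{Ric} bounds the number of atoms, hence the order of the extension, so the moment sequences of a given degree form a semialgebraic set.

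Burgdorf and Klep \cite{BK12} established the flat extension criterion for tracial moments, where the atoms are tuples of symmetric matrices. Their motivation was the duality with trace-positive polynomials, which appear in the algebraic form of Connes' embedding problem \cite{KS}. The number of atoms is again bounded \cite{BCKP}. But their size is a new unknown, and the criterion does not say how far one has to extend. This paper determines when it can be made effective.

Apart from the commutative cases, size bounds were known for two variables and degree four. There $2\times2$ matrices suffice if the moment matrix is positive definite \cite{BK10,BCKP}. Bhardwaj and Zalar \cite{BZ18} proved the same for singular moment matrices, except those of rank six in which one variable squares to $1$. In that case they eliminated atoms of size three \cite{BZ21}, and we know of no earlier bound on the size.

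Negative results come from quantum information theory. The existence of finite-dimensional operator solutions is undecidable when the number of operators is part of the input \cite{Slo,JNVWY}. Fu, Miller and Slofstra \cite{FMS} proved undecidability in a fixed large dimension, for approximately finite-dimensional and for commuting-operator correlations with algebraic entries. Their theorem covers neither exact finite-dimensional representability nor rational data. The different question of approximating von Neumann algebra traces by matrix traces is studied in \cite{KSV,WZ,Wan}.

Section \ref{sec:basic} sets up the notation. Section \ref{sec:flat} contains our main result, Theorem \ref{thm:main}: the order of a flat extension can be bounded exactly when $n=1$, or $d\le3$, or $n=2$ and $d\le5$. It gives the optimal matrix size in these cases, which settles the case left open by Bhardwaj and Zalar as well as degree five. In Section \ref{sec:undec} we show that for almost all other pairs $(n,d)$, no algorithm at all can replace the criterion, whether the data are real (Theorem \ref{thm:real}) or rational (Theorem \ref{thm:halting}). The pairs for which decidability remains open are described in Remark \ref{rem:open}. Section \ref{sec:poly} treats trace-positive polynomials.

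\section{Basic notions}\label{sec:basic}

Let $\N=\{1,2,\dots\}$. We write $\R\ax$ for the free algebra on $\underline X=(X_1,\dots,X_n)$, with the involution $*$ that reverses words, and $\R\ax_{\le d}$ for the polynomials of degree at most $d$. Two polynomials are \emph{cyclically equivalent} if they differ by a sum of commutators. A \emph{tuple} $\uA$ always consists of real symmetric matrices of one size. A \emph{solution} of a system of equations is a tuple satisfying it, and we often denote its entries by the same letters as the variables. The usual trace is $\tr$ and the normalized trace is $\Tr$.

\begin{dfn}
A \emph{truncated tracial sequence} of degree $d$ is a family $y=(y_w)$ of real numbers, indexed by the words of degree at most $d$, which is invariant under cyclic permutation and reversal of words and has $y_\varnothing=1$. Its \emph{Riesz functional} is the linear map $L_y:\R\ax_{\le d}\to\R$, $w\mapsto y_w$. For $2k\le d$ its \emph{moment matrix} is $M_k(y)=(y_{u^*v})_{\deg u,\deg v\le k}$.

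A \emph{flat extension of order $k$} of $y$ is a truncated tracial sequence $\tilde y$ of degree $2k\ge d$ that extends $y$ and satisfies
\[
M_k(\tilde y)\succeq0,\qquad \rank M_k(\tilde y)=\rank M_{k-1}(\tilde y).
\]
\end{dfn}

Put $m_d(\uA)=(\Tr w(\uA))_{\deg w\le d}$ and
\[
\cT^t_{n,d}=\conv\{m_d(\uA)\mid \uA\text{ has size at most }t\},\qquad
\cT_{n,d}=\bigcup_{t}\cT^t_{n,d}.
\]
The elements of $\cT_{n,d}$ are the \emph{truncated tracial moment sequences}. The tuples occurring with positive weight in a representation of $y$ are its \emph{atoms}. Splitting atoms into blocks, we may take them irreducible.

\begin{thm}[Burgdorf and Klep {\cite[Section 3]{BK12}}]\label{thm:BK}
If $y$ has a flat extension $\tilde y$ of order $k$, then $y\in\cT^t_{n,d}$ for $t=\rank M_k(\tilde y)$.
\end{thm}

\begin{remark}\label{rem:basic}
\mbox{}\par
\begin{enumerate}[(a)]
\item Conversely, let $y\in\cT^t_{n,d}$ and $\eta=\dim\R\ax_{\le d}$. By Carath\'eodory's theorem $\eta$ atoms suffice, and their moments extend $y$ to all degrees. The rank of $M_k$ is then the dimension of the span of the words of degree at most $k$, evaluated at the direct sum of the atoms. These spans grow strictly until they stabilize, and have dimension at most $\eta t^2$. So $y$ has a flat extension of order $\eta t^2$.
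\item By Carath\'eodory's theorem and the Tarski--Seidenberg theorem, $\cT^t_{n,d}$ is semialgebraic, and a description of it can be computed from $n,d,t$.
\item If $L_y(g^*g)=0$, then $g$ vanishes on every atom of every representation of $y$.
\item For $n'\ge n$ and $d'\ge d$, forgetting moments maps $\cT_{n',d'}$ onto $\cT_{n,d}$. A sequence lies in $\cT_{n,d}$ if and only if its extension by zeros to $n'$ variables lies in $\cT_{n',d}$.
\end{enumerate}
\end{remark}

A point outside a convex set can be separated from it properly \cite[Theorem 11.3]{Roc}. We use this in the following form; compare \cite{FN} and \cite[Section 4]{BK12}.

\begin{lemma}\label{lem:sep}
Let $\cS$ be a nonempty set of tuples and $y\notin\conv m_d(\cS)$ a truncated tracial sequence of degree $d$. Then there is $f\in\R\ax_{\le d}$ with
\[
L_y(f)\le0\le\Tr f(\uA)\quad\text{for all }\uA\in\cS,
\]
and at least one of these inequalities is strict.
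\end{lemma}

\section{Flat extensions of bounded order}\label{sec:flat}

In this section we classify the pairs $(n,d)$ for which Theorem \ref{thm:BK} is a test of bounded length. The hardest positive case is that of two variables with $X^2=1$ (Proposition \ref{prop:symmetry}). All negative cases come from Example \ref{ex:spin}.

\begin{dfn}
The pair $(n,d)\in\N^2$ is \emph{tame} if $n=1$, or $d\le3$, or $n=2$ and $d\le5$.
\end{dfn}

\begin{thm}\label{thm:main}
For $n,d\in\N$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item there is $k$ such that every $y\in\cT_{n,d}$ has a flat extension of order $k$;
\item there is $t$ such that $\cT_{n,d}=\cT_{n,d}^t$;
\item $\cT_{n,d}$ is semialgebraic;
\item $(n,d)$ is tame.
\end{enumerate}
The least $t$ in {\rm(ii)} is $1$ if $n=1$ or $d\le3$, and it is $2$ for the pairs $(2,4)$ and $(2,5)$.
\end{thm}

We begin with an inequality for the entries of a rectangular matrix.

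\begin{lemma}\label{lem:weights}
For every real matrix $B=(b_{ij})$ there are numbers $\mu_{ij},\nu_{ij}\ge0$ with $b_{ij}^4\le\mu_{ij}\nu_{ij}$ and
\begin{gather*}
\sum_j\mu_{ij}\le1,\qquad \sum_i\mu_{ij}\le1,\\
\sum_j\nu_{ij}=\big((BB^*)^2\big)_{ii},\qquad \sum_i\nu_{ij}=\big((B^*B)^2\big)_{jj}.
\end{gather*}
\end{lemma}

\begin{proof}
Take a singular value decomposition $B=\sum_ks_ku_kv_k^*$ with $s_k>0$. The matrix $K$ with entries
\[
K_{kl}=\frac{2s_ks_l}{s_k^2+s_l^2}=2\int_0^\infty s_ke^{-s_k^2x}\,s_le^{-s_l^2x}\,dx
\]
is positive semidefinite and has diagonal entries $1$. Given $i,j$, define vectors $c,c'$ by $c_k=u_k(i)v_k(j)$ and $c'_k=s_k^2c_k$. Put $\mu_{ij}=c^*Kc$ and $\nu_{ij}=c'^*Kc'$. Since $K$ is symmetric,
\[
c^*Kc'=\sum_{k,l}K_{kl}\,\frac{s_k^2+s_l^2}2\,c_kc_l=\Big(\sum_ks_kc_k\Big)^2=b_{ij}^2.
\]
The Cauchy--Schwarz inequality gives $b_{ij}^4\le\mu_{ij}\nu_{ij}$. The $v_k$ are orthonormal, so the sum of $c_kc_l$ over $j$ is $\delta_{kl}u_k(i)^2$. Hence
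\[
\sum_j\mu_{ij}=\sum_ku_k(i)^2\le1,\qquad \sum_j\nu_{ij}=\sum_ks_k^4u_k(i)^2=\big((BB^*)^2\big)_{ii}.
\]
The sums over $i$ are computed in the same way.
\end{proof}

\begin{prop}\label{prop:symmetry}
Let $(X,Y)$ be a pair of any size with $X^2=I$. Then $m_5(X,Y)\in\conv m_5(\cS)$, where $\cS$ is the set of such pairs of size at most $2$.
\end{prop}

\begin{proof}
In a suitable orthonormal basis,
\[
X=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
Y=\begin{pmatrix}A&B\\B^*&A'\end{pmatrix},\quad A=\diag(a_i),\quad A'=\diag(a'_j).
\]
We may assume $B\neq0$, since otherwise the pair is diagonal. If $A$ is scalar, we choose the basis of the first block generically, so that no nonzero column of $B$ has a zero entry. If $A'$ is scalar and $A$ is not, we arrange the same for the rows.

Take $\mu_{ij},\nu_{ij}$ from Lemma \ref{lem:weights}. The formulas for the sums show that $\nu_{ij}=0$ along zero rows and zero columns of $B$. Therefore
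\begin{equation}\label{eq:scalar}
\text{if $A$ or $A'$ is scalar, then $b_{ij}=0$ implies $\nu_{ij}=0$.}
\end{equation}

Let $\deg f\le5$, and let $c_4,c_5$ be the coefficients of $Y^4,Y^5$ in $f$. Write $Y=\Delta+\Omega$ with $\Delta=\diag(A,A')$, and expand $f(X,\Delta+\Omega)$. Terms with an odd number of factors $\Omega$ have trace zero. Terms with four factors $\Omega$ have at most one other factor, and
\[
\tr\Omega^4=2\sum\nu_{ij},\qquad \tr X\Omega^4=0,\qquad \tr\Delta\Omega^4=\sum\nu_{ij}(a_i+a'_j).
\]
Put $p_\pm(a)=f(\pm1,a)$ and $\ell(a,a')=2c_4+5c_5(a+a')$. Collecting the terms with two factors $\Omega$ in a polynomial $g$, which depends only on $f$, we get
\begin{equation}\label{eq:expand}
\tr f(X,Y)=\sum_ip_+(a_i)+\sum_jp_-(a'_j)+\sum_{i,j}\big(b_{ij}^2\,g(a_i,a'_j)+\nu_{ij}\,\ell(a_i,a'_j)\big).
\end{equation}
Likewise, the trace of $f$ at the pair
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
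$\left(\begin{smallmatrix}a&b\\b&a'\end{smallmatrix}\right)$ is
\[
F(a,a',b)=p_+(a)+p_-(a')+b^2g(a,a')+b^4\ell(a,a').
\]

If $b_{ij}\ne0$, then $\nu_{ij}>0$, and we put $\omega_{ij}=b_{ij}^4/\nu_{ij}$ and $\beta_{ij}=\sqrt{\nu_{ij}}/b_{ij}$. Otherwise we put $\omega_{ij}=\beta_{ij}=0$. As $\omega_{ij}\le\mu_{ij}$, the numbers $\rho_i=1-\sum_j\omega_{ij}$ and $\rho'_j=1-\sum_i\omega_{ij}$ are nonnegative. Now \eqref{eq:expand} becomes
\begin{equation}\label{eq:atoms}
\begin{split}
\tr f(X,Y)={}&\sum_i\rho_i\,p_+(a_i)+\sum_j\rho'_j\,p_-(a'_j)+\sum_{i,j}\omega_{ij}F(a_i,a'_j,\beta_{ij})\\
&+\sum_{b_{ij}=0}\nu_{ij}\,\ell(a_i,a'_j).
\end{split}
\end{equation}
If every $\nu_{ij}$ in the last sum is zero, then dividing \eqref{eq:atoms} by the size of $X$ gives the required representation.

Suppose instead that one of them is positive. By \eqref{eq:scalar}, neither $A$ nor $A'$ is scalar. Assume that the proposition fails, and take $f$ from Lemma \ref{lem:sep}. Then $p_\pm\ge0$, $F\ge0$ and $\tr f(X,Y)\le0$.

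The coefficient of $a^5$ in $p_\pm$ is $c_5$, so $c_5=0$. The coefficient of $a^4$ is $c_4\pm c$, where $c$ is the sum of the coefficients in $f$ of the cyclic permutations of $XY^4$. So $c_4\ge|c|$. Thus every term on the right of \eqref{eq:atoms} is nonnegative, which forces $\tr f(X,Y)=0$ and $c_4=c=0$.

It follows that $\deg F\le3$. Since $F\ge0$, in fact $\deg F\le2$. Hence $\deg p_\pm\le2$ and $g$ is a nonnegative constant. Now \eqref{eq:expand} gives $g=0$ and $p_+(a_i)=p_-(a'_j)=0$ for all $i,j$. A nonnegative polynomial of degree at most $2$ with two distinct zeros is zero, so $p_\pm=0$. Therefore $\Tr f$ vanishes on $\cS$ and at $(X,Y)$, contrary to Lemma \ref{lem:sep}.
\end{proof}

The next example uses the classical correspondence between $\mathfrak{su}(2)$ and its anticommutator analog; see \cite{OS}.

\begin{example}\label{ex:spin}
Consider the system
\begin{equation}\label{eq:spin}
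XY+YX=Z,\qquad YZ+ZY=X,\qquad ZX+XZ=Y.
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For a solution of \eqref{eq:spin}, the hermitian matrices $J_1=X\otimes\sigma_1$, $J_2=Y\otimes\sigma_2$, $J_3=Z\otimes\sigma_3$ satisfy $[J_1,J_2]=iJ_3$ and its cyclic permutations. So they form a direct sum of spin representations, with spins $j\in\{0,\frac12,1,\dots\}$. In spin $j$ each $J_k$ has the eigenvalues $-j,-j+1,\dots,j$, whence
\[
(\Tr J_k^2,\Tr J_k^4)=P_j:=\Big(\frac c3,\frac{c(3c-1)}{15}\Big),\qquad c=j(j+1).
\]
Since $J_1^2=X^2\otimes I$, the point $(\Tr X^2,\Tr X^4)$ lies in $\conv\{P_j\}_j$.

Conversely, take the spin $j$ representation in its standard basis, where $J_1,J_3$ are real and $J_2$ is imaginary. Then the matrices $-J_k\otimes\sigma_k$ are real symmetric and solve \eqref{eq:spin}. Each of them has second and fourth moment $P_j$.

Let $G=\sum g^*g$, summed over the three equations $g=0$ in \eqref{eq:spin}. By the above and Remark \ref{rem:basic}(c),
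\[
\{(y_{X^2},y_{X^4})\mid y\in\cT_{3,4},\ L_y(G)=0\}=\conv\{P_j\}_j.
\]
The $P_j$ lie on a parabola, so the extreme points of this set form an infinite discrete set. Hence $\cT_{3,4}$ is not semialgebraic. Eliminating $Z$ from \eqref{eq:spin} leaves two cubic equations in $X,Y$, and the same argument shows that $\cT_{2,6}$ is not semialgebraic.
\end{example}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Theorem \ref{thm:BK} and Remark \ref{rem:basic}(a) give (i) $\Leftrightarrow$ (ii), and Remark \ref{rem:basic}(b) gives (ii) $\Rightarrow$ (iii). If $(n,d)$ is not tame, then $\cT_{n,d}$ projects onto $\cT_{3,4}$ or onto $\cT_{2,6}$. So (iii) $\Rightarrow$ (iv) by Example \ref{ex:spin}.

It remains to prove (iv) $\Rightarrow$ (ii) with the stated $t$. The case $n=1$ is the spectral theorem. By Remark \ref{rem:basic}(d) we need only treat $d=3$ and $(n,d)=(2,5)$.

\emph{Degree three.} Let $y\in\cT_{n,3}$. If $M_1(y)$ is singular, then on all atoms one variable is a fixed affine function of the others, and we conclude by induction on $n$. So let $M_1(y)\succ0$. Every permutation of a word of degree at most $3$ is obtained by rotation and reversal. Hence $L_y(f)$ depends only on the commutative polynomial $\check f$ defined by $f$. If $\check f\ge0$ on $\R^n$ and $\deg\check f\le3$, then $\check f$ is a sum of squares of affine functions, so $L_y(f)>0$ unless $\check f=0$. By Lemma \ref{lem:sep}, $y\in\cT^1_{n,3}$.

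\emph{Two variables, $M_2(y)\succ0$.} Let $y\in\cT_{2,5}$, and let $f$ of degree at most $5$ have nonnegative trace on all $2\times2$ pairs. The trace of its homogeneous part $f_5$ of degree $5$ is nonnegative and odd, so it vanishes on these pairs. By scaling, the same holds for each bihomogeneous component of $f_5$.

Up to cyclic permutation and exchange of the letters, the words of degree $5$ are $X^5$, $X^4Y$, $X^3Y^2$ and $X^2YXY$. The traces of the last two are linearly independent, as one sees at $(I,I)$ and at $(\diag(1,0),\sigma_1)$. Hence $f_5$ is cyclically equivalent to $0$.

Burgdorf and Klep \cite{BK10} proved that a bivariate polynomial of degree at most $4$ with nonnegative trace on all symmetric $2\times2$ pairs is cyclically equivalent to a sum $\sum g_i^*g_i$ with $\deg g_i\le2$. Therefore $L_y(f)>0$ unless $f$ is cyclically equivalent to $0$. By Lemma \ref{lem:sep}, $y\in\cT^2_{2,5}$.

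\emph{Two variables, $M_2(y)$ singular.} Now a nonzero $q$ of degree at most $2$ vanishes on all atoms of $y$, and so does $q^*$. If $q\ne q^*$, then $q-q^*$ is a nonzero multiple of $XY-YX$. In this case the atoms commute and $y\in\cT^1_{2,5}$.

Let $q=q^*$. Invertible affine changes of variables preserve $\cT^2_{2,5}$. By the affine classification of conics we may thus assume that $q$ is one of
\[
X,\qquad X^2,\qquad X^2-Y,\qquad X^2-1,\qquad X^2\pm Y^2-c.
\]
In the first three cases the atoms commute. The fourth is Proposition \ref{prop:symmetry}. In the last case $X^2$ and $Y^2$ commute with $X$ and $Y$, and hence so does $XY+YX$. These three symmetric matrices are therefore scalar on an irreducible atom. If $v$ is an eigenvector of $X$, then the span of $v$ and $Yv$ is invariant. So irreducible atoms have size at most $2$.

Finally, $\Tr(X^2Y^2-XYXY)$ is zero for scalars and positive for non-commuting pairs. So $t=1$ does not suffice for $(2,4)$ or $(2,5)$.
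\end{proof}

\section{Undecidability of the truncated tracial moment problem}\label{sec:undec}

For tame pairs, Theorem \ref{thm:main} and Remark \ref{rem:basic}(b) give an algorithm that decides membership in $\cT_{n,d}$. For other pairs one might still hope for an algorithm, for instance one that computes the order of a flat extension from the data. In this section we exclude this in almost all cases.

We exploit the fact that a projection has rational trace. This is the mechanism behind the results of Kruglyak, Rabanovich and Samoilenko \cite{KRS} on sums of projections, and behind the non-closure theorem of Dykema, Paulsen and Prakash \cite{DPP}. For $u\in\R$, let $\mathcal R(u)$ be the following quadratic system in $T,E,S,S'$:
\[
S^2=S'^2=1,\quad E^2=E,\quad TS+ST=S,\quad TS'+S'T=(1+u-E)S'.
\]

\begin{lemma}\label{lem:gadget}
\mbox{}\par
\begin{enumerate}[\rm (1)]
\item Every solution of $\mathcal R(u)$ has $\Tr E=u$, so $u\in\Q\cap[0,1]$. If moreover $u\ne0$ and $2ET=uE$, then $1/u\in\N$.
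\item For integers $1\le p\le q$, the system $\mathcal R(p/q)$ has a solution by rational $q\times q$ matrices of norm at most $1$. For $p=1$ it also satisfies $2ET=E/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $STS=1-T$ and $S'TS'=1+u-E-T$. Hence $T$ is similar to $S'STSS'=T-u+E$, and $\Tr E=u$.

Suppose that $u\ne0$ and $2ET=uE$. Then $E\ne0$, and $E$ commutes with $T$. The matrices $\exp(2\pi iT/u)$ and $\exp(2\pi i(T-u+E)/u)$ have the same trace and agree on the kernel of $E$. On the range of $E$ they are the scalars $-1$ and $-e^{2\pi i/u}$. So $e^{2\pi i/u}=1$.

(2) Index a basis by $r\in\Z/q\Z=\{0,\dots,q-1\}$ and put
\begin{equation}\label{eq:model}
Te_r=\frac{2r+1}{2q}\,e_r,\qquad Se_r=e_{-1-r},\qquad S'e_r=e_{p-1-r}.
\end{equation}
Let $E$ be the projection onto the span of $e_0,\dots,e_{p-1}$. The entries of $T$ at $r$ and $-1-r$ add up to $1$. Those at $r$ and $p-1-r$ add up to $p/q$ if $r<p$, and to $1+p/q$ otherwise. The equations follow.
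\end{proof}

\begin{example}\label{ex:curves}
Let $n=4$ and $d\ge4$, or $n=3$ and $d\ge6$, or $n=2$ and $d\ge8$. There is a continuous curve $u\mapsto y(u)$, $0<u<\frac14$, of truncated tracial sequences such that $y(u)\in\cT_{n,d}$ for all but finitely many rational $u$, and for no irrational $u$. The sequence $y(u)$ is built from the rotation of the circle by the angle $2\pi u$. The construction and the proof are in the appendix.
\end{example}

\begin{thm}\label{thm:real}
Suppose that $(n,d)$ is not tame and is none of $(2,6)$, $(2,7)$, $(3,4)$, $(3,5)$. Then $\cT_{n,d}$ is not a countable intersection of open sets. In particular, no Blum--Shub--Smale machine over $\R$ decides membership in $\cT_{n,d}$.
\end{thm}

\begin{proof}
Adding zero variables to Example \ref{ex:curves}, we obtain a continuous curve under which the preimage of $\cT_{n,d}$ is countable and dense in an interval. By Baire's theorem this preimage is not a $G_\delta$ set, so neither is $\cT_{n,d}$.

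The halting set of a machine over $\R$ is a countable union of semialgebraic sets \cite[Chapter 2]{BCSS}, hence an $F_\sigma$ set. So the complement of $\cT_{n,d}$ is not a halting set.
\end{proof}

We turn to rational data and Turing machines.

\begin{thm}\label{thm:halting}
There are $n_0,d_0\in\N$ with the following property. If $n\ge n_0$ and $d\ge4$, or if $n\ge2$ and $d\ge d_0$, then the set of rational points of $\cT_{n,d}$ is recursively enumerable and many-one complete. These conditions hold for all but finitely many pairs that are not tame.
\end{thm}

The proof is a reduction from Hilbert's tenth problem, whose use for dimension-free inequalities goes back at least to \cite{HN}. As in \cite{FMS}, the input is stored in a real parameter. The difficulty is that we must prescribe \emph{all} moments, although the solution of the Diophantine equation is unknown. We do so by absorbing the moments of the solution into a fixed interior point.

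\begin{prop}\label{prop:curve}
Let $W\subseteq\N$ be nonempty and recursively enumerable. There is $n_0$ such that for every $d\ge4$ there is a polynomial map $\lambda\mapsto y(\lambda)$ with rational coefficients, whose values are truncated tracial sequences of degree $d$ in $n_0$ variables, with the following properties for $a\in\N$:
\begin{enumerate}[\rm (1)]
\item if $a\in W$, then $y(1/a)\in\cT_{n_0,d}$;
\item if the truncation of $y(1/a)$ to degree $4$ lies in $\cT_{n_0,4}$, then $a\in W$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a quadratic system for $W$.} By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial $P$ such that $a\in W$ if and only if $P(a,k_1,\dots,k_m)=0$ for some $k_1,\dots,k_m\in\N$. In commuting variables $h,v,u_0,\dots,u_m$ consider the polynomial equations
\begin{equation}\label{eq:dioph}
(hu_1\cdots u_m)^{\deg P}P\Big(\frac1h,\frac1{u_1},\dots,\frac1{u_m}\Big)=0,\qquad 2u_0^2-1=vu_1\cdots u_m.
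\end{equation}
Introducing new variables for monomials, we rewrite them as equations of degree at most $2$. Call all the variables introduced so far \emph{central}.

For $0\le i\le m$, add variables $T_i,E_i,S_i,S'_i$ subject to $\mathcal R(u_i)$, and for $i\ge1$ also to $2E_iT_i=u_iE_i$. Require the central variables to commute with all variables. The result is a system $\Gamma$ of equations of degree at most $2$, in variables $x=(x_1,\dots,x_r)$ with $x_1=h$. We claim:
\begin{enumerate}[(a)]
\item if $x_1$ has the eigenvalue $1/a$ in some solution of $\Gamma$, then $a\in W$;
\item if $a\in W$, then $\Gamma$ has a solution by rational matrices of norm at most $1$ with $x_1=I/a$.
\end{enumerate}

For (a), restrict to a joint eigenspace of the central variables on which $h=1/a$. By Lemma \ref{lem:gadget}, $u_0$ is rational, so $2u_0^2\ne1$. Hence $u_1,\dots,u_m$ are nonzero. The lemma now gives $1/u_i\in\N$ for $i\ge1$, and \eqref{eq:dioph} shows that $a\in W$.

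For (b), take a zero $(a,k_1,\dots,k_m)$ of $P$ and put $h=1/a$, $u_i=1/k_i$. Choose a rational $u_0\in(0,1)$ so close to $1/\sqrt2$ that the number $v$ defined by \eqref{eq:dioph} has $|v|\le1$. Let the $m+1$ solutions from Lemma \ref{lem:gadget}(2) act on different factors of a tensor product.

\emph{Step 2: confining the system to a corner.} Put $n_0=r+6$, and name the six new variables $T,E,S,S',H,F$. Given $d\ge4$, let $N=2d+2$. Let $\Sigma$ consist of the following equations, all of degree at most $2$:
\begin{itemize}
\item the system $\mathcal R(1/N)$;
\item $H$ commutes with $T,E,S,S'$ and all $x_i$;
\item $Ex_i=x_i$ for all $i$, and $x_1=EH$;
\item $g(x)-g(0)+g(0)E=0$ for each equation $g=0$ of $\Gamma$.
\end{itemize}
The variable $F$ does not occur in $\Sigma$.

Suppose that $H$ has the eigenvalue $1/a$ in a solution of $\Sigma$. The eigenspace $V$ is invariant under all variables except possibly $F$. By Lemma \ref{lem:gadget}, $EV\ne0$. The restrictions of the $x_i$ to $EV$ solve $\Gamma$, with $x_1=I/a$. So by (a),
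\begin{equation}\label{eq:sound}
\text{if $1/a$ is an eigenvalue of $H$ in a solution of $\Sigma$, then $a\in W$.}
\end{equation}

For any tuple $x$ acting on $\R^s$ and any $\lambda\in\R$, we define two tuples $\uA^0(x,\lambda)$ and $\uA^1(x,\lambda)$ on $\R^N\otimes\R^s$. In both, $T,E,S,S'$ are the matrices from \eqref{eq:model} with $p=1$, $q=N$, acting on the first factor. In both, $H=\lambda I$, and the variable $x_i$ takes the value $e_0e_0^*\otimes x_i$. We put $F=0$ in $\uA^0$ and $F=e_{d+1}e_{d+1}^*\otimes I$ in $\uA^1$. If $x$ solves $\Gamma$ and $x_1=\lambda I$, then both tuples solve $\Sigma$.

Each variable changes the distance from $0$ of an index in $\Z/N\Z$ by at most $1$. The $x_i$ are supported at distance $0$, and $F$ at distance $d+1$. So a word of degree at most $d$ that contains both $F$ and some $x_i$ vanishes on both tuples. A word without $F$ takes the same value on both. Consequently
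\[
z(\lambda):=m_d(\uA^1(x,\lambda))-m_d(\uA^0(x,\lambda))
\]
does not depend on $x$. It is a polynomial in $\lambda$ with rational coefficients, and it vanishes at all words without $F$.

\emph{Step 3: the sequence.} Let $K$ be the convex hull of all $m_d(\uA^0(x,\lambda))$, where $x$ runs through the solutions of $\Gamma$ by rational matrices of norm at most $1$ with $x_1=\lambda I$. This set is nonempty by (b), it is bounded, and it is the convex hull of rational points. So its relative interior contains a rational point $y^0$, and there is a rational $\delta\in(0,1)$ such that
\[
\frac{y^0-\delta y'}{1-\delta}\in K\quad\text{for all }y'\in K.
\]
Put $y(\lambda)=y^0+\delta z(\lambda)$.

Let $a\in W$. Take $x$ from (b) and $y'=m_d(\uA^0(x,1/a))\in K$. Then
\[
y(1/a)=(1-\delta)\,\frac{y^0-\delta y'}{1-\delta}+\delta\,m_d(\uA^1(x,1/a))\in\cT_{n_0,d},
\]
which proves (1).

For (2), let $y=y(1/a)$. For each equation $g=0$ of $\Sigma$ we have $L_y(g^*g)=L_{y^0}(g^*g)=0$. Since $y^0$ vanishes at all words containing $F$, we also have
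\[
L_y\big(F(H-1/a)^2F\big)=0,\qquad L_y(F^2)=\delta/N>0.
\]
All these conditions involve only moments of degree at most $4$. By Remark \ref{rem:basic}(c), any representation of these moments has an atom that solves $\Sigma$ and satisfies $(H-1/a)F=0$ and $F\ne0$. By \eqref{eq:sound}, $a\in W$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:halting}}]
The rational points of $\cT_{n,d}$ are recursively enumerable by Remark \ref{rem:basic}(b). Apply Proposition \ref{prop:curve} to a many-one complete set $W$. For each $d\ge4$, the computable map $a\mapsto y(1/a)$ reduces $W$ to $\cT_{n_0,d}$. By Remark \ref{rem:basic}(d), this settles the case $n\ge n_0$, and it remains to treat $n=2$.

We use the standard device of encoding many variables in two block matrices; compare \cite{WZ,Wan}. Consider the $n_0\times n_0$ matrices over $\Q\langle X_1,\dots,X_{n_0}\rangle$ given by
\[
\mathbf X=\diag(1,\dots,n_0),\qquad
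\mathbf Y=\sum_iX_iE_{ii}+\sum_{i<n_0}(E_{i,i+1}+E_{i+1,i}),
\]
where the $E_{ij}$ are the matrix units. Choose $p_i\in\Q[X]$ with $p_i(\mathbf X)=E_{ii}$. Put $f_1=p_1$ and $f_i=p_iYf_{i-1}$, so that $f_i(\mathbf X,\mathbf Y)=E_{i1}$. The polynomials
\[
\xi_i=\sum_jf_jf_i^*\,Y\,f_if_j^*\in\Q\langle X,Y\rangle
\]
satisfy $\xi_i^*=\xi_i$ and $\xi_i(\mathbf X,\mathbf Y)=X_iI$. Let $d_0=4\max_i\deg\xi_i$ and $d\ge d_0$. For $y=y(1/a)$, define a rational bivariate truncated tracial sequence $\hat y$ of degree $d$ by
\[
L_{\hat y}(f)=\frac1{n_0}\sum_jL_y\big(f(\mathbf X,\mathbf Y)_{jj}\big).
\]

If $a\in W$, then substituting the atoms of $y$ into $(\mathbf X,\mathbf Y)$ gives a representation of $\hat y$. Conversely, $L_{\hat y}(w(\xi_1,\dots,\xi_{n_0}))=y_w$ for $\deg w\le4$. So applying $\xi_1,\dots,\xi_{n_0}$ to the atoms of a representation of $\hat y$ gives a representation of $y$ up to degree $4$, and then $a\in W$. Thus $a\mapsto\hat y$ reduces $W$ to $\cT_{2,d}$.

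A pair that is not tame has $n\ge2$ and $d\ge4$. If it satisfies neither condition of the theorem, then $n<n_0$ and $d<d_0$.
\end{proof}

\begin{cor}
Fix $(n,d)$ as in Theorem {\rm\ref{thm:halting}}. No computable function on rational truncated tracial sequences bounds, for all rational $y\in\cT_{n,d}$, the least order of a flat extension of $y$ or the least $t$ with $y\in\cT^t_{n,d}$.
\end{cor}

\begin{proof}
A computable bound on the order gives one on $t$ by Theorem \ref{thm:BK}. By Remark \ref{rem:basic}(b), a computable bound on $t$ would decide membership in $\cT_{n,d}$.
\end{proof}

\begin{remark}\label{rem:open}
Theorem \ref{thm:main} covers every pair $(n,d)$, but the results of this section do not. We do not know whether the problem is decidable over $\R$ for the four pairs excluded in Theorem \ref{thm:real}. Nor do we know whether it is decidable over $\Q$ for the finitely many pairs that are neither tame nor covered by Theorem \ref{thm:halting}.
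\end{remark}

\section{Matrix size and trace-positive polynomials}\label{sec:poly}

A polynomial is \emph{trace-positive} if its trace is nonnegative on tuples of every size. Trace-positivity sees only the closure of $\cT_{n,d}$, so a bound on the size of test matrices is formally weaker than Theorem \ref{thm:main}(ii). It nevertheless exists for the same pairs.

\begin{thm}
For $n,d\in\N$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item there is $t$ such that every $f\in\R\ax_{\le d}$ with nonnegative trace on all tuples of size at most $t$ is trace-positive;
\item $(n,d)$ is tame.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:main} gives (ii) $\Rightarrow$ (i). For the converse it suffices to disprove (i) for $(3,4)$ and $(2,6)$. Let $G$ be the corresponding sum of hermitian squares from Example \ref{ex:spin}. Given $t$, choose $c=j(j+1)\ge8t^2$ with $j\in\N$, and put
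\[
h=\sum_{i=1}^n\big(X_i^4-cX_i^2+ct^2\big).
\]

A tuple of size at most $t$ with $\Tr G=0$ involves only spins less than $t$. So its entries have norm less than $t$, and $\Tr h>0$ there. In each size the set where $\Tr h\le0$ is compact, and for sizes up to $t$ it contains no zero of $\Tr G$. Hence for large $\kappa$, the polynomial $f=h+\kappa G$ has nonnegative trace on all tuples of size at most $t$. But at the solution built from spin $j$,
\[
\Tr f=n\Big(ct^2-\frac{2c^2+c}{15}\Big)<0.\qedhere
\]
\end{proof}

\appendix
\section{Proof of the claims made in Example \ref{ex:curves}}

In each case we construct, for $\tau\in\R/\Z$, bounded symmetric operators on a real space $\ell^2(\Lambda)$, where $\Lambda$ is a group with identity $o$. We then put
\begin{equation}\label{eq:curve}
y_w(u)=\int_0^1\langle w\,e_o,e_o\rangle\,d\tau.
\end{equation}
The integrand is bounded uniformly in $u$ and $\tau$. For each $u_0$ and almost every $\tau$, it is continuous in $u$ at $u_0$. So $y(u)$ is continuous in $u$.

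Let $u$ be rational with reduced denominator $q>d$. As indicated below, $\Lambda$ can then be replaced by a finite quotient without changing \eqref{eq:curve} for $\deg w\le d$. The entry $\langle we_g,e_g\rangle$ at $\tau$ equals $\langle we_o,e_o\rangle$ at $g\tau$, for a measure-preserving action of $\Lambda$ on $\R/\Z$. So $y(u)$ is an average of sequences $m_d(\uA)$, with $\uA$ of fixed size. In finite dimensions such an average lies in the convex hull of the points averaged \cite{Ric}. Thus $y(u)\in\cT_{n,d}$. By continuity, every $y(u)$ is a truncated tracial sequence.

For irrational $u$ we exhibit equations of degree at most $d/2$ that the operators satisfy for almost every $\tau$, but that have no matrix solution. By Remark \ref{rem:basic}(c), this gives $y(u)\notin\cT_{n,d}$.

\subsection*{Four variables}
Let $\Lambda$ be the infinite dihedral group generated by involutions $\sigma,\sigma'$. It acts on $\R/\Z$ by $\sigma\tau=-\tau$ and $\sigma'\tau=u-\tau$. With $\{\cdot\}$ denoting the fractional part, put
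\[
Se_g=e_{\sigma g},\quad S'e_g=e_{\sigma'g},\quad Te_g=\{g\tau\}e_g,\quad Ee_g=\mathbf 1_{(0,u)}(\{g\tau\})\,e_g.
\]
For rational $u$ the finite quotient is the dihedral group of order $2q$, since nontrivial powers of $(\sigma\sigma')^q$ have length at least $2q$.

If the orbit of $\tau$ avoids $0$, these operators satisfy $\mathcal R(u)$, by the computation in Lemma \ref{lem:gadget}(2). By Lemma \ref{lem:gadget}(1), this system has no matrix solution for irrational $u$.

\subsection*{Three variables}
Keep the operators $T,S,S'$ and drop $E$. Put $C=(1+u)S'-TS'-S'T$, which equals $ES'$. As $E$ commutes with $T$, the operators satisfy
\[
S^2=S'^2=1,\qquad TS+ST=S,\qquad TC+CT=uC.
\]
These equations have degree at most $3$.

Given a matrix solution, define the symmetric matrix $E=CS'=1+u-T-S'TS'$. Multiplying the last equation by $S'$ on the right gives $TE+E(1+u-E-T)=uE$, that is, $E-E^2=ET-TE$. The left side is symmetric and the right side is antisymmetric, so $E^2=E$. Thus $\mathcal R(u)$ holds, and $u$ is rational.

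\subsection*{Two variables}
Let $\Lambda=\Z$ act by $\tau\mapsto\tau+ku$, with finite quotient $\Z/q\Z$ for rational $u$. Put $\theta=2\pi u$, $s=2\cos\theta\in(0,2)$ and
\[
Xe_k=x_ke_k,\qquad x_k=2\cos(2\pi\tau+k\theta),\qquad Ye_k=e_{k-1}+e_{k+1}.
\]
From $x_{k-1}+x_{k+1}=sx_k$ and $x_{k-1}x_{k+1}=x_k^2+s^2-4$ one obtains, entry by entry,
\begin{align}
X^2Y+YX^2-sXYX&=(4-s^2)Y,\label{eq:aw1}\\
Y^2X+XY^2-sYXY&=(4-s^2)X,\label{eq:aw2}\\
XYXY+YXYX-sYX^2Y&=s(4-s^2)(X^2-2).\label{eq:aw3}
\end{align}
The first two equations are a case of the Askey--Wilson relations \cite{Zhe}.

Suppose that $u$ is irrational and that $(X,Y)$ is a matrix solution. Decompose $Y$ into blocks $Y_{xx'}$ along the eigenspaces $V_x$ of $X$. Put $\beta_{xx'}=\tr(Y_{xx'}Y_{xx'}^*)/\dim V_x$, and call $x'$ a \emph{neighbor} of $x$ if $\beta_{xx'}\ne0$. We allow $x'=x$. Taking traces of the diagonal blocks in \eqref{eq:aw2} and \eqref{eq:aw3} gives
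\begin{align*}
\sum_{x'}\beta_{xx'}(2x-sx')&=(4-s^2)x,\\
\sum_{x'}\beta_{xx'}\,x'(2x-sx')&=s(4-s^2)(x^2-2).
\end{align*}
The right sides cannot both vanish, so every eigenvalue $x$ has a neighbor. If $x'$ is its only neighbor, then $xx'=s(x^2-2)$. By \eqref{eq:aw1}, neighbors satisfy $x^2+x'^2-sxx'=4-s^2$. So every eigenvalue has the form $x=2\cos\varphi$, and its neighbors are among $2\cos(\varphi\pm\theta)$.

Let $\Phi\subseteq\R/2\pi\Z$ be the finite set of all such $\varphi$; note that $\Phi=-\Phi$. Suppose that $\varphi\in\Phi$ and $\varphi-\theta\notin\Phi$. Then $2\cos(\varphi+\theta)$ is the only neighbor of $2\cos\varphi$, so $\varphi+\theta\in\Phi$. The equation $xx'=s(x^2-2)$ becomes $\cos(2\varphi-\theta)=\cos\theta$. Hence $\varphi\equiv0$ or $\varphi\equiv\theta$ modulo $\pi$.

As $\Phi$ is finite and $u$ is irrational, $\Phi$ contains a maximal progression $\varphi,\varphi+\theta,\dots,\varphi+k\theta$. By the previous paragraph $k\ge1$, and both $\varphi$ and $-(\varphi+k\theta)$ are congruent to $0$ or $\theta$ modulo $\pi$. Adding the two congruences gives $(k+j)\theta\in\pi\Z$ for some $j\in\{0,1,2\}$. This contradicts the irrationality of $u$.

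\end{document}
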